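\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Factorial functions of binomial and Sheffer lattices:\\
classification and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the binomial and Sheffer posets that are lattices, with no
Eulerian hypothesis. A binomial lattice is a chain, a Boolean algebra or
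a subspace lattice, unless its atom function grows at least doubly
exponentially. In a Sheffer lattice with at least two atoms and at most
exponential growth, the upper intervals are chains, Boolean algebras or
subspace lattices. In the subspace case we determine the Sheffer
factorial function completely. In the Boolean case we show that the
coatom function is eventually an arithmetic progression, and that
subexponential growth forces the intervals to be truncated Boolean
algebras. In both cases the exponential growth rate is an integer.

Without a growth condition the picture changes completely. Binomial
lattices have continuum many factorial functions, every finite graded
lattice is a cover-preserving sublattice of a binomial lattice, and a
single binomial lattice contains every finite lattice as a sublattice.
\end{abstract}

\section{Introduction}

In the theory of Doubilet, Rota and Stanley~\cite{DRS}, each binomial
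poset gives rise to a kind of generating function, namely
$\sum_n f(n)\,t^n/B(n)$, where $B(n)$ counts the maximal chains in an
interval of length $n$. Ordinary, exponential and $q$-exponential
generating functions come from the infinite chain, the Boolean algebra
and the lattice of subspaces over a finite field. These three posets are
lattices, and they are the only modular binomial lattices; see
\cite[Section~8]{DRS} and also~\cite{DW}. Sheffer posets
\cite{ER1,Reiner} allow the intervals starting at $\hz$ to have their own
factorial function $D(n)$. The cubical lattice and the lattice of affine
subspaces are examples.

Ehrenborg and Readdy~\cite{ER2} determined the factorial functions of
these posets in the Eulerian case, and Bidkhori~\cite{Bidkhori} continued
this work for finite posets. It is also shown in~\cite{ER2} that an
Eulerian Sheffer lattice is Boolean or cubical. That paper ends by asking
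for a characterization of Sheffer lattices when the Eulerian condition is
removed. We take up this problem here. The answer depends on how fast the
lattice grows.

For binomial lattices there is a gap. The number of atoms in an interval
of length $n$ is either $1+q+\cdots+q^{n-1}$, in which case the lattice is
one of the three classical examples, or it is at least doubly exponential
in $n$. See Theorem~\ref{thm_binomial}.

For Sheffer lattices let $V(n)$ be the number of atoms below an element
of rank $n+1$. Theorem~\ref{thm_Sheffer} treats all Sheffer lattices in
which $V(n)$ grows at most exponentially. When the upper intervals are
subspace lattices over $\Fq$, the possible functions are exactly
\[
   V(n) = q^{kn}\,\gb{n+l}{l}_q .
\]
When the upper intervals are Boolean, the number of coatoms is eventually
an arithmetic progression, and its difference $r$ is the exponential
growth rate of $V(n)$. The value $r=1$ gives only truncated Boolean
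algebras. Thus there is no Sheffer lattice with Boolean upper intervals
whose growth rate lies strictly between those of the Boolean algebra and
the cube.

Some growth condition is unavoidable. In Section~\ref{sec_universal} we
construct non-modular binomial lattices with continuum many factorial
functions; we have found no infinite non-modular binomial lattice in the
literature. Theorem~\ref{thm_universal} shows that every finite graded
lattice embeds in a binomial lattice with its cover relations preserved,
and that one binomial lattice contains all finite lattices. The latter can
be chosen so that every interval of length $2$ is a diamond, as in an
Eulerian poset. This is an analogue, for binomial lattices, of the theorem
of Pudl\'ak and T\r{u}ma~\cite{PT} that every finite lattice embeds in a
finite partition lattice.

Two other bodies of work are close to ours. The examples in
Section~\ref{sec_Sheffer} are dual to truncations of familiar regular
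semilattices of Delsarte~\cite{Delsarte}.
Terwilliger~\cite{Terwilliger} characterized such semilattices as regular
quantum matroids, using an exchange axiom and regularity conditions that
we do not assume. The construction in Section~\ref{sec_universal}
generalizes Danzer's power complexes; see~\cite{DS} and
\cite[Section~8D]{MS}.

Our classification is incomplete in one respect. In the Boolean case with
$r\geq 2$ we do not determine the constant term of the progression or the
finitely many initial values. Also, our methods need the lattice property,
and they do not settle Stanley's question on binomial posets with
Fibonacci atom function. Both matters are discussed in the concluding
remarks.

\section{Binomial lattices}

We follow~\cite{Stanley} for poset terminology. An interval of length $n$
is called an $n$-interval, and $\rho$ denotes rank.

\begin{definition}
Let $P$ be a locally finite poset with $\hz$ which contains an infinite
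chain and whose intervals are graded. It is a \emph{Sheffer poset} if the
number of maximal chains in an $n$-interval $[x,y]$ is a number $D(n)$
when $x=\hz$, and a number $B(n)$ when $x>\hz$. It is a \emph{binomial
poset} if moreover $D=B$. Replacing the infinite chain by a maximum
element gives \emph{finite} Sheffer and binomial posets. A \emph{Sheffer}
or \emph{binomial lattice} is such a poset that is a lattice. It is
infinite unless we say otherwise.
\end{definition}

We write
\[
   A(n)=\frac{B(n)}{B(n-1)}, \qquad
   \gb{n}{k}=\frac{B(n)}{B(k)\,B(n-k)}, \qquad
   V(n)=\frac{D(n+1)}{B(n)} .
\]
An $n$-interval $[x,y]$ with $x>\hz$ has $A(n)$ atoms, $A(n)$ coatoms and
$\gb{n}{k}$ elements of rank $k$. The \emph{atom function} $A$ is weakly
increasing, and $A(1)=1$. An element of rank $n+1$ lies above $V(n)$
atoms, so in a binomial poset $V(n)=A(n+1)$. We will use the inequality
\begin{equation}
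   \gb{n}{k}\geq A(n) \qquad\text{for } 0<k<n .
\label{eq_unimodal}
\end{equation}
To see it, assume by symmetry that $k\leq n/2$ and write
$\gb{n}{k}=A(n)\prod_{i=1}^{k-1}A(n-i)/A(i+1)$.

\begin{example}
The following binomial lattices have atom function
$A(n)=1+q+\cdots+q^{n-1}$.
\begin{itemize}
\item For $q=0$, the chain $0<1<2<\cdots$.
\item For $q=1$, the finite subsets of an infinite set.
\item For a prime power $q$, the finite-dimensional subspaces of an
infinite-dimensional vector space over $\Fq$.
\end{itemize}
We call these lattices \emph{classical}. In the last case $\gb{n}{k}$ is
the Gaussian coefficient $\gb{n}{k}_q$.
\end{example}

Let $F_1=F_2=1$, $F_3=2,\ldots$ be the Fibonacci numbers.

\begin{theorem}
Let $L$ be a binomial lattice. Then either
\begin{enumerate}
\item[(i)] $L$ is classical, or
\item[(ii)] $L$ is not modular, and there is an integer $m$ such that
$A(m+i)\geq 2^{F_i}$ for all $i\geq 1$.
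\end{enumerate}
\label{thm_binomial}
\end{theorem}

The lattice property enters through the following standard inversion,
which we state for Sheffer lattices.

\begin{lemma}
Let $L$ be a finite or infinite Sheffer lattice, let $a$ be an atom and
let $[a,z]$ be a $k$-interval. The number $J(k)$ of atoms $b$ with
$a\vee b=z$ depends only on $k$ and the factorial functions. Moreover
$J(0)=1$ and
\begin{equation}
   V(n)=\sum_{k=0}^{n}\gb{n}{k}\,J(k).
\label{eq_join}
\end{equation}
\label{lem_join}
\end{lemma}

\begin{proof}
Let $[a,y]$ be an $n$-interval. Sort the $V(n)$ atoms $b\leq y$ according
to the element $a\vee b$ of $[a,y]$. By induction on $n$, the number with
$a\vee b<y$ is $\sum_{k<n}\gb{n}{k}J(k)$. This determines the number with
$a\vee b=y$ and proves~\eqref{eq_join}.
\end{proof}

The next proposition is essentially the result of Doubilet, Rota and
Stanley mentioned in the introduction. We include the argument.

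\begin{proposition}
A binomial lattice $L$ with $J(k)=0$ for all $k\geq 2$ is classical.
\label{prop_classical}
\end{proposition}

\begin{proof}
Each interval of $L$, and the dual of each interval, is a finite binomial
lattice with the same factorial function as $L$. Hence it has the same
numbers $J(k)$. It follows that the join of two distinct covers of an
element covers both of them, and dually. Thus $L$ is upper and lower
semimodular, and so it is modular \cite[Section~3.3]{Stanley}.

Let $q=J(1)=A(2)-1$. Equation~\eqref{eq_join} reads $A(n+1)=1+qA(n)$. If
$q=0$ then every interval is a chain, and so is $L$. If $q\geq 1$ then
every element of rank at least $2$ covers at least two elements, so by
induction every element is a join of atoms. A locally finite modular
lattice with this property is the lattice of finite-dimensional subspaces
of a projective space, whose points are the atoms and whose lines are the
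elements of rank $2$ \cite[Chapter~IV]{Birkhoff}. Here each line has $q+1$
points. For $q=1$ every set of points is a subspace. For $q\geq 2$ we use
the Veblen--Young theorem: a projective space of dimension at least $3$
with at least three points on each line comes from a vector space over a
division ring. This division ring has $q$ elements, so it is $\Fq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_binomial}]
By Proposition~\ref{prop_classical} we may assume that $J(k)\geq 1$ for
some $k\geq 2$. Then $L$ is not modular. For $n>k$,
equations~\eqref{eq_join} and~\eqref{eq_unimodal} give
\[
   A(n+1)\geq 1+\gb{n}{k}>A(n),
\]
so $A$ is unbounded. They also give $A(n+1)\geq A(n)A(n-1)/B(k)$. Hence
the numbers $b_n=A(n)/B(k)$ satisfy $b_{n+1}\geq b_nb_{n-1}$ for $n>k$.
Choose $m\geq k$ with $b_{m+1}\geq 2$. Then $b_{m+2}\geq 2$ as well, and
induction gives $A(m+i)\geq b_{m+i}\geq 2^{F_i}$.
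\end{proof}

\section{Sheffer lattices}
\label{sec_Sheffer}

Let $L$ be a Sheffer lattice. The elements weakly above an atom $a$ form a
binomial lattice with factorial function $B$. Indeed, joining $a$ with the
elements of an infinite chain produces an infinite chain above $a$. If $L$
has only one atom, it is just this binomial lattice with a new minimum.

For $n\geq 1$ let $c(n)$ be the number of elements covered by an element
of rank $n+1$. Then
\begin{equation}
   c(n)=\frac{D(n+1)}{D(n)}=\frac{A(n)\,V(n)}{V(n-1)} .
\label{eq_coatom}
\end{equation}
In the notation of~\cite{ER2} this is the coatom function $C(n+1)$. Given
$B$, each of the functions $D$, $V$ and $c$ determines the other two.

\begin{example}
Let $e_1,e_2,\ldots$ be positive integers. Consider all sequences
$(x_{n+1},x_{n+2},\ldots)$, for $n\geq 0$, with $0\leq x_i<e_i$ and only
finitely many nonzero entries. Let each sequence be covered by the one
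obtained by deleting its first entry, and adjoin $\hz$. This variant of
the upside-down tree in~\cite{ER2} is a Sheffer lattice with $B(n)=1$ and
$c(n)=e_n$.
\label{ex_tree}
\end{example}

\begin{example}
Fix $r\geq 1$ and $l\geq 0$. Consider the infinite words in the letters
$0,1,\ldots,r-1,*$ that have finitely many entries different from $0$ and
at least $l$ stars. Moving up in the order replaces letters by stars.
With $\hz$ adjoined this is a Sheffer lattice, and
\[
   B(n)=n!, \qquad V(n)=r^n\binom{n+l}{l}, \qquad c(n)=r(n+l).
\]
The case $r=2$, $l=0$ is the infinite cubical lattice. For $r=1$ an
interval $[\hz,y]$ of length $n+1$ is the \emph{truncated Boolean algebra}
$B_{n,l}$, which consists of $\hz$ and the subsets of an $(n+l)$-set
having at least $l$ elements.
\label{ex_words}
\end{example}

\begin{example}
Fix $k,l\geq 0$. Let $E$ be an infinite-dimensional vector space over
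$\Fq$ and let $W$ be a subspace of codimension $k$. Take the
finite-dimensional subspaces $X$ with $X+W=E$ and $\dim X\geq k+l$, and
adjoin $\hz$. This family of subspaces is closed under finite-dimensional
enlargement. Hence we obtain a lattice whose upper intervals are subspace
lattices.

Let $\dim X=k+l+n$. To choose an atom $Y\subseteq X$, first choose the
$l$-dimensional subspace $Y\cap W$ of the $(n+l)$-dimensional space
$X\cap W$. Then choose a complement of $(X\cap W)/(Y\cap W)$ in
$X/(Y\cap W)$. Thus the lattice is Sheffer, with
\[
   V(n)=q^{kn}\,\gb{n+l}{l}_q .
\]
The cases $(k,l)=(0,1)$ and $(k,l)=(1,0)$ are projective and affine
geometry.
\label{ex_subspaces}
\end{example}

\begin{theorem}
Let $L$ be a Sheffer lattice with at least two atoms. Assume that
$V(n)\leq K^n$ for some constant $K\geq 1$ and all $n$. Then one of the
following holds.
\begin{enumerate}
\item[(i)] The upper intervals are chains.
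\item[(ii)] The upper intervals are Boolean algebras, and there are
integers $r\geq 1$ and $b$ such that $c(n)=rn+b$ for all large $n$. If
$r=1$, there is an $l\geq 1$ such that every interval $[\hz,y]$ of length
$n+1$ is isomorphic to $B_{n,l}$.
\item[(iii)] The upper intervals are subspace lattices over $\Fq$, and
there are integers $k,l\geq 0$, not both zero, such that
$V(n)=q^{kn}\gb{n+l}{l}_q$ for all $n\geq 0$.
\end{enumerate}
\label{thm_Sheffer}
\end{theorem}

The three examples show that there is no further restriction on $c(n)$ in
case~(i), that every $r$ occurs in case~(ii), and that every pair $(k,l)$
occurs in case~(iii). In case~(ii) we have $V(n)/V(n-1)=c(n)/n\to r$, and
in case~(iii) this ratio tends to $q^{k+l}$. This gives the following.

\begin{corollary}
If the upper intervals of a Sheffer lattice are not all chains, then the
sequence $V(n)^{1/n}$ is unbounded or converges to a positive integer.
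\end{corollary}

We treat case~(iii) here and case~(ii) in the next section.

\begin{proposition}
Let $L$ be a Sheffer lattice whose upper intervals are subspace lattices
over $\Fq$. If $V(n)\leq K^n$ for all $n$, then
$V(n)=q^{kn}\gb{n+l}{l}_q$ for some integers $k,l\geq 0$.
\label{prop_q}
\end{proposition}

\begin{proof}
Since $\gb{n}{i}_q\geq q^{i(n-i)}$ for $n\geq i$,
equation~\eqref{eq_join} forces $J(i)=0$ whenever $q^i>K$. For fixed $i$,
the coefficient $\gb{n}{i}_q$ is a polynomial in $q^n$ with rational
coefficients, and this polynomial vanishes when $0\leq n<i$. Hence there
is a polynomial $p\in\mathbb{Q}[x]$ with $V(n)=p(q^n)$ for all $n\geq 0$.
By~\eqref{eq_coatom} we have $c(n)=R(q^n)$, where
\[
   R(x)=\frac{(x-1)\,p(x)}{(q-1)\,p(x/q)} .
\]

Write $R=R_1+R_2$, where $R_1$ is a polynomial with rational coefficients
and $R_2(x)\to 0$ as $x\to\infty$. The numbers $R(q^n)$ are integers, and
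the numbers $R_1(q^n)$ have a common denominator. Hence $R_2(q^n)=0$ for
large $n$, and so $R_2=0$. Thus $R$ is a polynomial of degree $1$. Its
root $\zeta$ is nonzero, because $p(x)$ and $p(x/q)$ vanish to the same
order at $0$.

For a nonzero complex number $u$, let $\nu(u)$ be the multiplicity of $u$
as a root of $p$. Comparing roots in $(q-1)R(x)p(x/q)=(x-1)p(x)$ gives
\[
   \nu(u)-\nu(u/q)=\delta_{u,\zeta}-\delta_{u,1}.
\]
The function $\nu$ has finite support. Summing over all integer powers
$u=q^i$ shows that $\zeta=q^{-l}$ for some integer $l$. On every other
orbit of multiplication by $q$ the function $\nu$ is constant, hence zero.
Summing over the powers up to $q^i$ gives
\[
   \nu(q^i)=\chi(i\geq -l)-\chi(i\geq 0),
\]
where $\chi$ is $1$ for a true statement and $0$ for a false one. As $\nu$
is nonnegative, we have $l\geq 0$. Therefore $p(x)$ is a constant multiple
of $x^k\prod_{i=1}^{l}(q^ix-1)$ for some $k\geq 0$. The constant is fixed
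by $p(1)=V(0)=1$.
\end{proof}

\section{Sheffer lattices with factorial function $B(n)=n!$}

In this section $L$ is a Sheffer lattice with Boolean upper intervals.
Equations~\eqref{eq_join} and~\eqref{eq_coatom} become
\begin{equation}
   V(n)=\sum_{k=0}^{n}\binom{n}{k}J(k), \qquad
   c(n)=\frac{n\,V(n)}{V(n-1)} .
\label{eq_Boolean}
\end{equation}
For $n\geq 2$ put $d(n)=c(n)-c(n-1)$. We want to show that $d(n)$ is
eventually constant, and we do so with two lemmas. The first uses meets of
coatoms to show that $d$ cannot increase unless it jumps to a large value.
The second uses joins of atoms to rule out such jumps.

\begin{lemma}
We have $d(n)\geq 1$ for $n\geq 2$. If $n\geq 3$ and $d(n)^2<c(n)$, then
$d(n)\leq d(n-1)$.
\label{lem_monotone}
\end{lemma}

\begin{proof}
Let $y$ have rank $n+1\geq 3$. For a coatom $x$ of $[\hz,y]$, let $Z_y(x)$
consist of $x$ and the coatoms $x'$ with $x\wedge x'=\hz$. Note that
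$x'\in Z_y(x)$ if and only if $x\in Z_y(x')$.

Suppose that $x'\notin Z_y(x)$. Then $[x\wedge x',y]$ is Boolean, so $x$
covers $x\wedge x'$. Conversely, each element covered by $x$ is different
from $\hz$, so it lies below exactly one other coatom. Hence
$x'\mapsto x\wedge x'$ is a bijection from the coatoms outside $Z_y(x)$ to
the $c(n-1)$ coatoms of $[\hz,x]$. It follows that $|Z_y(x)|=d(n)$, and in
particular $d(n)\geq 1$.

Now let $n\geq 3$ and $d(n)^2<c(n)$, and fix $x$. If $Z_y(x')$ meets
$Z_y(x)$, then $x'\in Z_y(w)$ for some $w\in Z_y(x)$. This holds for at
most $d(n)^2$ coatoms $x'$. So we can choose $x'$ with $Z_y(x')$ disjoint
from $Z_y(x)$. The elements $x\wedge w$, for $w\in Z_y(x')$, are then
$d(n)$ distinct coatoms of $[\hz,x]$. Each of them either equals
$x\wedge x'$ or has meet $\hz$ with it. They therefore all lie in
$Z_x(x\wedge x')$, a set of size $d(n-1)$.
\end{proof}

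\begin{lemma}
Assume that $V(n)\leq K^n$ for all $n$, and let $M=2K^2$. Then
$n\leq c(n)\leq Mn$ for all $n\geq 1$, and $d(n)\leq 15M^3\,d(n-1)$ for
all large $n$.
\label{lem_smooth}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_monotone} the function $c$ is strictly increasing, so
$c(n)\geq n$. Moreover,
\[
   n!\,c(n)^n\leq c(1)c(2)\cdots c(2n)=(2n)!\,V(2n)\leq n!\,(2n)^nK^{2n},
\]
which gives $c(n)\leq Mn$. In particular $V(n)\leq M\,V(n-1)$.

Let $X_n$ be the random variable taking the value $n-k$ with probability
$\binom{n}{k}J(k)/V(n)$. It is the corank of the join of two random atoms
in an interval $[\hz,y]$ of length $n+1$. Put
\[
   \lambda_n=\frac{n\,V(n-1)}{V(n)}=\frac{n^2}{c(n)},
   \qquad\text{so that}\qquad \frac{n}{M}\leq\lambda_n\leq n .
\]
The identity $(n-k)\binom{n}{k}=n\binom{n-1}{k}$ gives, for any
function $f$,
\begin{equation}
   \Ex[X_n\,f(X_n)]=\lambda_n\,\Ex[f(X_{n-1}+1)].
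\label{eq_bias}
\end{equation}
Hence $\Ex X_n=\lambda_n$. For $n\geq 2$ we also get
$\Var X_n=\lambda_n\sigma_n$, where
\[
   \sigma_n=1+\lambda_{n-1}-\lambda_n
           =1-\frac{2n-1}{c(n-1)}+\frac{n^2}{c(n)\,c(n-1)}\cdot d(n).
\]
Here the first fraction lies between $0$ and $3$, and the second lies
between $M^{-2}$ and $2$. Therefore
\begin{equation}
   \frac{d(n)}{M^2}-2\;\leq\;\sigma_n\;\leq\;3\,d(n).
\label{eq_sigma}
\end{equation}

Next we show that $X_n$ is rarely small. Let $n\geq 4M$ and
$h=\lfloor n/(4M)\rfloor$. If $0\leq n-k\leq h$, then
\[
   \binom{n+h}{k}\Big/\binom{n}{k}=\prod_{i=1}^{h}\frac{n+i}{n-k+i}
   \geq\Big(\frac{n}{2h}\Big)^h\geq(2M)^h .
\]
Since all $J(k)$ are nonnegative, equation~\eqref{eq_Boolean} gives
\[
   (2M)^h\,V(n)\,\Pr(X_n\leq h)\leq V(n+h)\leq M^h\,V(n).
\]
That is, $\Pr(X_n\leq h)\leq 2^{-h}$.

Let $t=\lambda_{n-1}+1$. Both $X_n$ and $t$ lie in $[0,n]$, and $X_n>h$
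implies $4MX_n/n\geq 1$. Using~\eqref{eq_bias} we obtain
\begin{align*}
   \lambda_n\sigma_n\leq\Ex(X_n-t)^2
     &\leq n^2\,2^{-h}+\frac{4M}{n}\,\Ex\big[X_n(X_n-t)^2\big]\\
     &= n^2\,2^{-h}+\frac{4M}{n}\,\lambda_n\Var X_{n-1}.
\end{align*}
Divide by $\lambda_n$ and use
$\Var X_{n-1}=\lambda_{n-1}\sigma_{n-1}\leq n\sigma_{n-1}$. This yields
\[
   \sigma_n\leq Mn\,2^{-h}+4M\sigma_{n-1}.
\]
The first term on the right is at most $1$ for large $n$. Now
\eqref{eq_sigma} gives
$d(n)\leq M^2\big(3+12M\,d(n-1)\big)\leq 15M^3\,d(n-1)$.
\end{proof}

\begin{proposition}
If $V(n)\leq K^n$ for all $n$, then $d(n)$ is eventually constant.
\label{prop_constant}
\end{proposition}

\begin{proof}
Since $c(n)\leq Mn$, there are infinitely many $n$ with $d(n)\leq 2M$.
Choose one that exceeds $(30M^4)^2$ and lies in the range where the last
inequality of Lemma~\ref{lem_smooth} holds. Then $d(n+1)\leq 30M^4$, and
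so $d(n+1)^2<n<c(n+1)$. By Lemma~\ref{lem_monotone} we have
$d(n+1)\leq d(n)\leq 2M$. The argument can now be repeated with $n+1$ in
place of $n$. Hence the positive integers $d(n)$ are weakly decreasing
from this point on.
\end{proof}

\begin{proposition}
If $d(n)=1$ for all large $n$, then there is an $l\geq 0$ such that every
interval $[\hz,y]$ of length $n+1$ is isomorphic to $B_{n,l}$.
\label{prop_truncated}
\end{proposition}

\begin{proof}
For large $n$ we have $c(n)=n+l$ with $l\geq 0$. Hence
$V(n)=\kappa\binom{n+l}{l}$ for large $n$, where $\kappa$ is a constant.
As $V(n)\geq\binom{n}{k}J(k)$, it follows that $J(k)=0$ for $k>l$.
By~\eqref{eq_Boolean} the function $V$ is then given by one polynomial for
all $n\geq 0$. So the formula for $V(n)$ holds for all $n\geq 0$, and
$\kappa=V(0)=1$. Consequently $c(n)=n+l$ for all $n\geq 1$.

The case $n=0$ of the proposition is trivial, so let $y$ have rank
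$n+1\geq 2$. For $\hz<x\leq y$, let $S(x)$ be the set of coatoms of
$[\hz,y]$ that are not above $x$. Since $[x,y]$ is Boolean, $x$ is the
meet of the coatoms above it, and $|S(x)|=l+\rho(x)-1$. Hence $S$ is an
order embedding into the subsets of an $(n+l)$-set. The $\binom{n+l}{l}$
atoms account for all subsets of size $l$. The $2^n$ elements of $[a,y]$,
for an atom $a$, account for all supersets of $S(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_Sheffer}]
Since $L$ has two atoms, $J(i)\geq 1$ for some $i\geq 1$.
By~\eqref{eq_join} and~\eqref{eq_unimodal} we have
$A(n)\leq V(n)\leq K^n$ for $n>i$. Thus Theorem~\ref{thm_binomial} shows
that the binomial lattice above each atom is classical. The chain gives
case~(i). The Boolean algebra gives case~(ii), by
Propositions~\ref{prop_constant} and~\ref{prop_truncated}. A subspace
lattice gives case~(iii), by Proposition~\ref{prop_q}. The excluded
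parameter values are those for which $V(n)=1$ for all $n$.
\end{proof}

\section{Universal binomial lattices}
\label{sec_universal}

We now show that the second alternative of Theorem~\ref{thm_binomial}
occurs in abundance.

Let $A(1)=1,A(2),A(3),\ldots$ be positive integers. Define $B(n)$ as
$A(1)\cdots A(n)$, define $\gb{n}{k}$ as before, and put
\[
   \Pi(k)=\prod_{i=1}^{k-1}A(i+1)^{\gb{k}{i}} .
\]
Call the sequence $A$ \emph{steep} if $\Pi(k)$ divides $A(k+1)$ for all
$k\geq 1$. This makes sense recursively. Indeed, $A(k)$ divides $\Pi(k)$,
so each term of the sequence divides the next, and then all the exponents
are integers. For a steep sequence let $s(k)$ be the exponent of the
largest power of $2$ dividing $A(k+1)/\Pi(k)$. The number $\Pi(k)$ depends
only on $A(1),\ldots,A(k)$, so the quotients $A(k+1)/\Pi(k)$ may be
prescribed freely.

\begin{theorem}
Let $A$ be a steep sequence.
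\begin{enumerate}
\item[(i)] There is a binomial lattice with atom function $A$. It is not
modular unless $A(n)=1$ for all $n$.
\item[(ii)] Let $M$ be a finite graded lattice. If $s(k)\geq|M|$ for all
$k$, then some binomial lattice with atom function $A$ contains $M$ as a
cover-preserving sublattice.
\item[(iii)] If $s(k)\to\infty$, then some binomial lattice with atom
function $A$ contains every finite lattice as a sublattice.
\end{enumerate}
\label{thm_universal}
\end{theorem}

Part~(iii) places no restriction on $A(2)$. Hence all $2$-intervals may be
taken to be diamonds, or even chains.

The lattices are built one rank at a time.

\begin{definition}
Let $K$ be a locally finite graded lattice with $\hz$. A \emph{meet
representation} of $K$ is an abelian group $G$ that is the union of finite
subgroups $G_z$, for $z\in K$, satisfying
\[
   G_{\hz}=0, \qquad G_{z\wedge w}=G_z\cap G_w .
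\]
The \emph{coset extension} $K[G]$ consists of a new minimum $\hz$ and all
pairs $(z,X)$, where $z\in K$ and $X$ is a coset of $G_z$ in $G$. We set
$(z,X)\leq(w,Y)$ if $z\leq w$ and $X\subseteq Y$.
\end{definition}

The direct sum of two meet representations of $K$ is again a meet
representation.

\begin{lemma}
The poset $K[G]$ is a locally finite graded lattice in which $(z,X)$ has
rank $\rho(z)+1$. The elements weakly above $(z,X)$ form a copy of
$\{w\in K: w\geq z\}$. The interval from $\hz$ to $(z,X)$ has $|G_z|$
times as many maximal chains as the interval $[\hz,z]$ of $K$.
\label{lem_extension}
\end{lemma}

\begin{proof}
For $w\geq z$ exactly one coset of $G_w$ contains $X$, which proves the
second statement. The atoms below $(z,X)$ are the $|G_z|$ pairs
$(\hz,\{g\})$ with $g\in X$. The assertions about finiteness, ranks and
chains follow.

Given $(z,X)$ and $(w,Y)$, the set $X\cap Y$ is either empty or a coset of
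$G_{z\wedge w}$. Accordingly their meet is $\hz$ or
$(z\wedge w,X\cap Y)$. They also have an upper bound: take $g\in X$ and
$h\in Y$, choose $u\geq z\vee w$ with $g-h\in G_u$, and use $(u,g+G_u)$.
The meet of the upper bounds lying below this one is their join.
\end{proof}

A \emph{tower} for the sequence $A$ is a sequence of finite lattices
$K_0,K_1,\ldots$ such that $K_0$ is a point and $K_{n+1}=K_n[G]$, for some
meet representation $G$ of $K_n$ satisfying
\begin{equation}
   |G_z|=A(\rho(z)+1) \qquad\text{for all } z\in K_n .
\label{eq_tower}
\end{equation}

\begin{lemma}
In a tower for $A$, each $K_n$ is a finite binomial lattice of rank $n$
with atom function $A$. Given an infinite tower, there is a binomial
lattice with atom function $A$ that contains the dual of every $K_n$ as an
interval.
\label{lem_tower}
\end{lemma}

\begin{proof}
Use induction and Lemma~\ref{lem_extension}. An interval of $K_{n+1}$ that
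does not start at $\hz$ is isomorphic to an interval of $K_n$. An interval
of length $k+1$ that starts at $\hz$ has $A(k+1)B(k)=B(k+1)$ maximal
chains. This proves the first statement.

The lattice $K_n$ is isomorphic to the interval of $K_{n+1}$ above an
atom. Hence the dual $K_n^*$ embeds as a principal order ideal of
$K_{n+1}^*$. The union of this increasing sequence of lattices is the
required binomial lattice.
\end{proof}

Given positive integers $e(x)$ for $x\in K-\{\hz\}$, the groups
\begin{equation}
   P_z=\bigoplus_{\hz<x\leq z}\Zz/e(x)\Zz
\label{eq_free}
\end{equation}
form a meet representation $P$ of $K$.

\begin{example}
Take $e(x)=2$ for the atoms of $K$ and $e(x)=1$ otherwise. When $K$ is the
face lattice of a polytope, $K[P]$ is Danzer's power complex $2^K$.
Iterating this construction from a point gives a tower for the sequence
defined by $A(n+1)=2^{A(n)}$. Hence
\[
   1,\;2,\;4,\;16,\;65536,\;\ldots
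\]
is the atom function of a binomial lattice. Its $2$-intervals are diamonds
and its $3$-intervals are face lattices of squares, so it is not modular.
\label{ex_Danzer}
\end{example}

\begin{example}
Let $K$ be any binomial lattice, let $e_1,e_2,\ldots$ be positive
integers, and take $e(x)=e_{\rho(x)}$. Then $K[P]$ is a Sheffer lattice
with the same function $B$ as $K$ and with
\[
   V(n)=\prod_{i=1}^{n}e_i^{\gb{n}{i}} .
\]
Thus every binomial lattice, classical or not, gives rise to continuum
many Sheffer factorial functions. In particular, the growth condition in
Theorem~\ref{thm_Sheffer} cannot be omitted.
\end{example}

The representations~\eqref{eq_free} can be used to even out an irregular
representation.

\begin{lemma}
Let $A$ be steep and let $K_0,\ldots,K_n$ be a finite tower for $A$. Let
$H$ be a meet representation of $K_n$ such that $|H_z|$ divides
$A(k+1)/\Pi(k)$ whenever $\rho(z)=k\geq 1$. Then there is a meet
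representation $P$ of $K_n$ such that $G=H\oplus P$
satisfies~\eqref{eq_tower}.
\label{lem_padding}
\end{lemma}

\begin{proof}
We use~\eqref{eq_free}, defining $e(z)$ by induction on $k=\rho(z)$
through the equation
\[
   e(z)\cdot|H_z|\cdot\prod_{\hz<x<z}e(x)=A(k+1).
\]
Suppose that $e(x)$ is an integer dividing $A(\rho(x)+1)$ for all
$\hz<x<z$. There are $\gb{k}{i}$ elements of rank $i$ below $z$, so the
product on the left divides $\Pi(k)$. Hence $e(z)$ is an integer, and it
divides $A(k+1)$.
\end{proof}

It remains to choose $H$ so that a given lattice appears in the extension.
Let $M$ be a finite lattice with at least two elements and let $T$ be its
set of atoms. The subset $M^\circ=M-T$ contains $\hz$ and is closed under
joins, so it is a lattice.

\begin{lemma}
Let $N$ be either $M$ or $M^\circ$. For $m\in M$ let $\pi(m)=m$ if
$m\in N$, and $\pi(m)=\hz$ otherwise. Suppose that $N$ is a sublattice of
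a finite graded lattice $K$ and has the same minimum as $K$. Then $K$ has
a meet representation $H$ with the following properties.
\begin{enumerate}
\item[(a)] Each $|H_z|$ divides $2^{|M|}$, and $H_z=0$ unless $z$ is
weakly above an element of $M^\circ-\{\hz\}$.
\item[(b)] For any meet representation $P$ of $K$ there is a lattice
embedding $\psi:M\to K[H\oplus P]$ such that $\psi(\hz)=\hz$ and such that
$\psi(m)$ has rank $\rho_K(\pi(m))+1$ for $m\neq\hz$.
\end{enumerate}
\label{lem_embed}
\end{lemma}

\begin{proof}
The map $\pi$ sends $m$ to the largest element of $N$ below it, so it
carries meets in $M$ to meets in $N$. For $z\in K$ let $z_*$ be the
largest element of $N$ with $z_*\leq z$. Then $(z\wedge w)_*$ is the meet
of $z_*$ and $w_*$ in $N$.

Let $H$ be the group of subsets of $T$ of even size, under symmetric
difference. Let $T(z)$ be the set of atoms of $M$ weakly below $z_*$, and
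let $H_z$ consist of the members of $H$ contained in $T(z)$. If
$|T|\geq 2$ then $T(\ho)=T$, so in all cases $H_{\ho}=H$. We have
$T(z)\cap T(w)=T(z\wedge w)$, except when the meet of $z_*$ and $w_*$ in
$M$ is an atom not in $N$. In that case the left side has one element and
the right side is empty. Either way $H_z\cap H_w=H_{z\wedge w}$. So $H$ is
a meet representation. If $H_z\neq 0$ then $z_*$ lies above two atoms of
$M$, and (a) follows.

Let $G=H\oplus P$. Fix $a_0\in T$, and for $a\in T$ let
$v_a=\{a\}\mathbin{\triangle}\{a_0\}\in H$. For distinct atoms $a$ and $b$,
\begin{equation}
   v_a-v_b\in G_u \quad\text{if and only if}\quad a,b\in T(u).
\label{eq_test}
\end{equation}
Set $\psi(\hz)=\hz$, and for $m\neq\hz$ set
\[
   \psi(m)=\big(\pi(m),\;v_a+G_{\pi(m)}\big),
   \qquad\text{where } a\in T \text{ and } a\leq m .
\]
If $m$ lies above two atoms, then $\pi(m)=m$. So by~\eqref{eq_test} the
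choice of $a$ does not matter. The map $\psi$ is order-preserving and has
the stated effect on ranks.

We check meets. Let $m,m'\neq\hz$. If some atom $a$ lies below both, use
it to compute both images. Their meet is then
$\big(\pi(m\wedge m'),\,v_a+G_{\pi(m\wedge m')}\big)=\psi(m\wedge m')$.
Otherwise $m\wedge m'=\hz$. Choose atoms $a\leq m$ and $b\leq m'$. If the
two cosets had a common element, then $\{a,b\}$ would be the symmetric
difference of an even set $S$ of atoms below $m$ and an even set of atoms
below $m'$. Since no atom lies below both, this forces $S=\{a\}$, a
contradiction. So $\psi(m)\wedge\psi(m')=\hz$.

We check joins. It suffices to consider incomparable $m$ and $m'$. Let
$(u,X)$ be an upper bound of $\psi(m)$ and $\psi(m')$, and choose atoms
$a\leq m$ and $b\leq m'$. Both $v_a$ and $v_b$ lie in $X$. If $m$ is not
an atom, then $m=\pi(m)\leq u_*$. If $m$ is an atom, then $m=a\neq b$, and
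\eqref{eq_test} again gives $m\leq u_*$ in $M$. Likewise $m'\leq u_*$.
Hence $\pi(m\vee m')=m\vee m'\leq u$. Since $X=v_a+G_u$, it follows that
$\psi(m\vee m')\leq(u,X)$.

Finally, if $\hz<m<m'$ then $\pi(m)\leq m<m'=\pi(m')$. Thus $\psi$ is
strictly order-preserving. As it preserves meets, it is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_universal}]
(i) Lemma~\ref{lem_padding} with $H=0$ shows that every finite tower for
$A$ can be extended. Now apply Lemma~\ref{lem_tower}. If the resulting
lattice is modular, it is classical by Theorem~\ref{thm_binomial}. Then
$A(2)=1+q$ divides $A(3)=1+q+q^2$, which forces $q=0$.

(ii) Let $M$ have rank $n$. Put $M_n=M^*$ and $M_{i-1}=M_i^\circ$. Then
$M_i$ is graded of rank $i$, and $M_0$ is a point. We build a tower in
which $M_i$ is a sublattice of $K_i$ with the same rank function. To pass
from $i-1$ to $i$, take the representation $H$ given by
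Lemma~\ref{lem_embed} for the lattice $M_i$ and $N=M_{i-1}$. Since
$s(k)\geq|M|$ for all $k$, Lemma~\ref{lem_padding} applies to $H$ and
produces $K_i$. By part~(b) of Lemma~\ref{lem_embed} the lattice $M_i$
embeds in $K_i$ with ranks preserved. After step $n$ continue the tower
with $H=0$. The lattice of Lemma~\ref{lem_tower} contains $K_n^*$ as an
interval, and so it contains $M$ as a cover-preserving sublattice.

(iii) Fix a positive integer $p$, and choose $R\geq 1$ with $s(k)\geq p$
for all $k\geq R$. Call a sublattice of $K_n$ \emph{high} if it contains
the minimum of $K_n$ and all its other elements have rank at least $R$. We
claim that for every lattice $M$ with $|M|\leq p$, every finite tower for
$A$ can be extended so that its last term contains a high copy of $M$.

The claim is trivial for $|M|=1$. Otherwise, by induction on $|M|$, we may
assume that the last term contains a high copy of $M^\circ$. Apply
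Lemma~\ref{lem_embed} with $N=M^\circ$. By part~(a) we have $H_z=0$ when
$\rho(z)<R$, and $|H_z|$ divides $2^p$ for all $z$. So
Lemma~\ref{lem_padding} supplies the next term of the tower. This term
contains a copy of $M$, with the same minimum, in which all elements of
$M^\circ-\{\hz\}$ have rank at least $R$.

Now apply Lemma~\ref{lem_embed} with $N=M$. Again $H_z=0$ when
$\rho(z)<R$, so the tower extends once more. This step raises the rank of
every element of $M-\{\hz\}$ by one. After $R-1$ steps of this kind the
atoms of $M$ have rank $R$, and the claim is proved.

There are countably many finite lattices up to isomorphism. Applying the
claim to each in turn gives an infinite tower in which every finite
lattice is a sublattice of some $K_n$. The lattice of
Lemma~\ref{lem_tower} contains the duals of all finite lattices, that is,
all finite lattices.
\end{proof}

\begin{corollary}
Binomial lattices have continuum many factorial functions. Every lattice
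identity that holds in all binomial lattices holds in all finite lattices.
\end{corollary}

\section{Concluding remarks}

Theorem~\ref{thm_binomial} shows that a non-modular binomial lattice grows
at least doubly exponentially. The atom functions constructed in
Section~\ref{sec_universal} grow like towers of exponentials, as in
Example~\ref{ex_Danzer}. We do not know the least possible growth. Is
there a non-modular binomial lattice with $\log\log A(n)=O(n)$?

In case~(ii) of Theorem~\ref{thm_Sheffer}, all the examples we know have
$b$ divisible by $r$. Is this always so? The initial values of $c(n)$ need
not lie on the progression. For instance, in the infinite cubical lattice
one may delete the atoms having an odd number of ones. The result is a
Sheffer lattice with $c(1)=1$ and $c(n)=2n$ for $n\geq 2$.

Ehrenborg and Readdy~\cite{ER2} proved that a finite Sheffer lattice with
the factorial functions of a cube is the face lattice of that cube. The
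corresponding statement fails for $r=3$. Given a simple $3$-regular graph
on six vertices, take its nine edges as atoms and its six vertices as
coatoms. This gives a finite Sheffer lattice with $V(1)=3$ and $V(2)=9$.
The graph $K_{3,3}$ yields an interval of Example~\ref{ex_words}, but the
triangular prism does not. We have not decided whether the factorial
functions determine the intervals in case~(iii).

For binomial posets that are not lattices, equation~\eqref{eq_join} is
unavailable and there is no growth gap. Backelin~\cite{Backelin} observed
that every sequence starting with $1$ in which each term divides the next
is the atom function of a binomial poset. Stanley's question whether
$A(n)=F_n$ can occur \cite[Chapter~3, Exercise~78b]{Stanley} remains open.
Theorem~\ref{thm_binomial} shows only that such a poset cannot be a
lattice.

\end{document}
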